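\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\rt}{{\rz^3}}
\newcommand{\om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsu}{\underline{\eps}}
\newcommand{\epso}{\overline{\eps}}
\newcommand{\epsh}{\hat{\eps}}
\newcommand{\cp}{c_{\mathtt{p}}}
\newcommand{\cpc}{c_{\mathtt{p},\circ}}
\newcommand{\cm}{c_{\mathtt{m}}}
\newcommand{\cmt}{c_{\mathtt{m,t}}}
\newcommand{\cmn}{c_{\mathtt{m,n}}}
\newcommand{\cmte}{c_{\mathtt{m,t},\eps}}
\newcommand{\cmne}{c_{\mathtt{m,n},\eps}}
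\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Ho}{\mathsf{H}^1}
\newcommand{\Hoc}{\mathring{\mathsf{H}}^1}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\Rc}{\mathring{\mathsf{R}}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Dc}{\mathring{\mathsf{D}}}
\newcommand{\Cic}{\mathring{\mathsf{C}}^\infty}
\newcommand{\X}{\mathsf{X}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\scp}[2]{\langle#1,#2\rangle}

\title{\sc On Maxwell's and Poincar\'e's Constants:\\
A Proof Without Boundary Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Pauly's theorem that the Maxwell
constants of a bounded convex domain in $\rt$ lie between its Friedrichs and
Poincar\'e constants, including the version for non-smooth anisotropic media.
Earlier proofs rest on the Gaffney inequality for convex domains. We replace it,
and the boundary regularity theory behind it, by one integration by parts in the
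whole space.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\om\subset\rt$ be a bounded convex domain. The basic inequality of electro-
and magnetostatics in $\om$ is the Maxwell estimate
$$\int_\om|v|^2\leq\cm^2\int_\om\big(|\rot v|^2+|\dv v|^2\big)$$
for vector fields $v$ whose tangential or whose normal component vanishes on the
boundary. Call the two best constants $\cmt$ and $\cmn$. Pauly \cite{P15} proved that
\begin{equation}\label{intro}
\cpc\leq\cmt\leq\cmn=\cp\leq\diam(\om)/\pi,
\end{equation}
together with a version for general media. Here $\cpc$ and $\cp$ are the Poincar\'e
constants for functions with zero boundary values and with zero mean, and the last
inequality is that of Payne and Weinberger \cite{PW60,Be03}. For differential
forms see \cite{P19} and, on smooth convex domains, the earlier work of Guerini and
Savo \cite{GS04}.

The hard part of \eqref{intro} is the upper bound $\cp$. The proofs known to us, from
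\cite{P15} to the recent \cite[Lemma 2.2]{HMPS26}, apply Poincar\'e's inequality
componentwise and then quote Gaffney's inequality for convex domains
\cite[Theorem 2.17]{ABDG98}. This says that the fields above belong to $\Ho(\om)$ and
satisfy
\begin{equation}\label{gaffney}
\int_\om|\na v|^2\leq\int_\om\big(|\rot v|^2+|\dv v|^2\big).
\end{equation}
Most of the work is contained in this quotation. The usual proof of \eqref{gaffney}
needs elliptic regularity up to the boundary of a smooth domain, an integral identity
involving the curvature of the boundary, an approximation of $\om$ by smooth convex
domains, and the convergence of solutions of boundary value problems on these domains.
See \cite[Sections 3 and 4]{PW26} for a recent account of \eqref{gaffney}.

In this note we prove \eqref{intro}, for general media and with the same or better
constants, without any of these steps. We take a convex function $V$ on $\rt$ that
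vanishes in $\om$ and is large away from $\om$. An orthogonal projection in $\Lt(\rt)$
then changes a given smooth field $F$, inside $\om$ only by a limit of gradients, into
a field $U$ with
$$\int_\om|\na U|^2\leq\int_\rt e^{-2V}|\rot F|^2 .$$
The field $U$ satisfies no boundary condition on $\p\om$, and none is needed. It drops
out as soon as Poincar\'e's inequality has been applied. So we never have to show that
$U$ converges as $V$ grows, and only the explicit integral on the right has to be
passed to the limit.

The ingredients are known. The identity in Lemma \ref{whole} is the weighted Bochner
formula, familiar from H\"ormander's $\Lt$-method \cite{Ho65} and from the Witten
Laplacian \cite{Wi82}; see \cite{BK26} for a recent use together with weighted Helmholtz
decompositions. Replacing a convex domain by a steep convex potential is the
penalization used by Da~Prato and Lunardi \cite{DL04} for the regularity of scalar
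Neumann problems. The componentwise use of Poincar\'e's inequality and the splitting in
Theorem \ref{upper} are taken from \cite{P15}. Our contribution is to combine these
ideas into the direct proof of Lemma \ref{key}.

\section{Preliminaries}

From now on $\om\subset\rt$ is nonempty, open, bounded and convex. All functions are
real valued; complex fields are treated by separating real and imaginary parts. We write
$\scp{\cdot}{\cdot}_\om$ and $|\cdot|_\om$ for the scalar product and the norm of
$\Lt(\om)$, and likewise on $\rt$. The symbol $\bot$ refers to these scalar products.
As in \cite{P15},
$$\Rs(\om):=\{v\in\Lt(\om):\rot v\in\Lt(\om)\},\qquad
\Ds(\om):=\{v\in\Lt(\om):\dv v\in\Lt(\om)\}$$
carry their graph norms, and $\Hoc(\om)$, $\Rc(\om)$, $\Dc(\om)$ are the closures of the
test functions or fields $\Cic(\om)$ in $\Ho(\om)$, $\Rs(\om)$, $\Ds(\om)$.

By density, integration by parts produces no boundary term if one factor lies in one of
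these closures. For the same reason
\begin{equation}\label{complex}
\na\Hoc(\om)\subset\Rc(\om),\qquad\rot\Rc(\om)\;\bot\;\na\Ho(\om).
\end{equation}
Conversely, for $G\in\Ds(\om)$,
\begin{equation}\label{weakbc}
\scp{G}{\na\psi}_\om+\scp{\dv G}{\psi}_\om=0\quad\forall\,\psi\in\Ho(\om)
\qquad\Longrightarrow\qquad G\in\Dc(\om).
\end{equation}
Indeed, if $W$ is orthogonal to $\Cic(\om)$ in $\Ds(\om)$, then $W=\na\dv W$, and the
choice $\psi=\dv W$ shows that $G$ is orthogonal to $W$ in $\Ds(\om)$.

The medium is a measurable, bounded, symmetric and uniformly positive definite matrix
field $\eps$ on $\om$. We put $\scp{v}{w}_{\om,\eps}:=\scp{\eps v}{w}_\om$, denote the
induced norm by $|\cdot|_{\om,\eps}$, and fix $\epsu,\epso>0$ with
\begin{equation}\label{eps}
\epsu^{-1}|v|_\om\leq|v|_{\om,\eps}\leq\epso|v|_\om\qquad\forall\,v\in\Lt(\om).
\end{equation}
Then $\epsu\,\epso\geq1$, so $\epsh:=\max\{\epsu,\epso\}\geq1$. Applying \eqref{eps} to
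$\eps^{1/2}v$ gives $|\eps v|_\om\leq\epso|v|_{\om,\eps}$.

We handle both boundary conditions at once by means of the following notation.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
&\X&c&\M&\cm\\\hline
\text{tangential case}&\Hoc(\om)&\cpc&\Rc(\om)\cap\eps^{-1}\Ds(\om)&\cmte\\
\text{normal case}&\Ho(\om)\cap\rz^\bot&\cp&\Rs(\om)\cap\eps^{-1}\Dc(\om)&\cmne
\end{array}$$
In each row, $c$ and $\cm$ are by definition the best constants in
\begin{align}
|\varphi|_\om&\leq c\,|\na\varphi|_\om&&\forall\,\varphi\in\X,\label{poincare}\\
|v|_{\om,\eps}&\leq\cm\big(|\rot v|_\om^2+|\dv\eps v|_\om^2\big)^{1/2}
&&\forall\,v\in\M.\label{maxwell}
\end{align}
The index $\eps$ is dropped if $\eps=\id$. That $c$ is finite is Poincar\'e's classical
inequality, and it implies that $\na\X$ is closed in $\Lt(\om)$. That $\cm$ is finite
will be proved. We quote two facts about the scalar constants,
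\begin{equation}\label{scalar}
\cpc<\cp\leq\diam(\om)/\pi,
\end{equation}
see \cite{Fi04} for the first and \cite{PW60,Be03} for the second. They play no part in
the comparison of $\cm$ with $\cpc$ and $\cp$ and serve only to complete the chains of
inequalities in Theorem \ref{main}.

Finally we recall a standard approximation.

\begin{lem}\label{approx}
{\rm(i)} The restrictions of fields in $\Cic(\rt)$ are dense in $\Rs(\om)$.\\
{\rm(ii)} Every $G\in\Lt(\om)$ with $\dv G=0$ lies in the $\Lt(\om)$-closure of
$\rot\Rs(\om)$.
\end{lem}

\begin{proof}
Assume $0\in\om$, so that $\overline\om\subset s\om$ for $s>1$. Given $G\in\Lt(\om)$,
mollify $G(\cdot/s)$ with a small radius. This yields a smooth field $\tilde G$ on a
convex neighbourhood of $\overline\om$, and $\tilde G\to G$ in $\Lt(\om)$ if first the
radius tends to $0$ and then $s\to1$. The construction commutes with $\rot$ and $\dv$ up
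to the factor $1/s$. Hence (i) follows by cutting off $\tilde G$ outside $\overline\om$.
In (ii) we have $\dv\tilde G=0$, so
$\rot\big(t\,\tilde G(tx)\times x\big)=\p_t\big(t^2\tilde G(tx)\big)$, and $\tilde G$ is
the rotation of the smooth field $\int_0^1t\,\tilde G(tx)\times x\,dt$.
\end{proof}

\section{The Maxwell Estimates}

We begin in the whole space. For a smooth function $V$ on $\rt$ let
$$d_i:=e^{-V}\p_i\,e^{V}=\p_i+(\p_iV),\qquad d_i^*:=-\p_i+(\p_iV).$$
Let $\na_V$ and $\rot_V$ be the gradient and the rotation formed with $d_i$ in place of
$\p_i$, and let $-\dv_V$ be the formal adjoint of $\na_V$. Thus $\rot_V\na_V=0$ and
$$\rot_VU=\rot U+\na V\times U,\qquad
\dv_VU=-\sum_id_i^*U_i=\dv U-\na V\cdot U.$$

\begin{lem}\label{whole}
Let $V$ be smooth and convex with bounded gradient. If $U$, $\rot_VU$ and $\dv_VU$
belong to $\Lt(\rt)$, then $U\in\Ho(\rt)$ and
$$\sum_{i,j}|d_iU_j|_\rt^2\leq|\rot_VU|_\rt^2+|\dv_VU|_\rt^2 .$$
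\end{lem}

\begin{proof}
Since $\na V$ is bounded, $\rot U$ and $\dv U$ are in $\Lt(\rt)$. The Fourier transform
satisfies $|\xi|^2|\hat U|^2=|\xi\times\hat U|^2+|\xi\cdot\hat U|^2$, so $U\in\Ho(\rt)$.
Both sides of the inequality are continuous on $\Ho(\rt)$, so we may assume
$U\in\Cic(\rt)$. Integrating by parts and using $d_j^*d_i=d_id_j^*-2(\p_i\p_jV)$, we get
$$\sum_{i,j}|d_iU_j|_\rt^2-|\rot_VU|_\rt^2
=\sum_{i,j}\scp{d_iU_j}{d_jU_i}_\rt
=|\dv_VU|_\rt^2-2\scp{(\na^2V)U}{U}_\rt .$$
The Hessian $\na^2V$ is positive semi-definite, and the claim follows.
\end{proof}

The next lemma is the heart of the proof. It serves for both boundary conditions and for
all media.

\begin{lem}\label{key}
Let $B\in\Lt(\om)$ with $B\;\bot\;\na\Ho(\om)$. Then
$$\scp{B}{F}_\om\leq\cp\,|B|_\om\,|\rot F|_\om\qquad\forall\,F\in\Rs(\om).$$
\end{lem}

\begin{proof}
By Lemma \ref{approx}\,(i) we may assume $F\in\Cic(\rt)$. For $k\in\mathbb N$ let
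$\eta_k\geq0$ be a mollifier supported in $\{|x|\leq1/k\}$, and put
$$V=V_k:=\eta_k*\max\{k\dist(\,\cdot\,,\om)-1,\,0\}.$$
As $\om$ is convex, so is $\dist(\,\cdot\,,\om)$, and hence so is $V$. Moreover, $V$ is
smooth and
$$|\na V|\leq k,\qquad V=0\text{ in }\om,\qquad
V\geq\max\{k\dist(\,\cdot\,,\om)-2,\,0\}.$$

Let $U$ be the orthogonal projection of $e^{-V}F$ onto $\big(\na_V\Cic(\rt)\big)^\bot$
in $\Lt(\rt)$. Then $\dv_VU=0$, and there are $\varphi_n\in\Cic(\rt)$ with
\begin{equation}\label{proj}
e^{-V}F-\na_V\varphi_n\to U\qquad\text{in }\Lt(\rt).
\end{equation}
Applying $\rot_V$ in the sense of distributions gives $\rot_VU=e^{-V}\rot F$. Since
$d_i=\p_i$ in $\om$, Lemma \ref{whole} shows that $U\in\Ho(\rt)$ and
$$|\na U|_\om\leq|e^{-V}\rot F|_\rt .$$

In $\om$, \eqref{proj} reads $F-\na\varphi_n\to U$. The mean value $a\in\rt$ of $U$ over
$\om$ is a gradient too, namely that of $x\mapsto a\cdot x$. As $B$ is orthogonal to
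gradients, Poincar\'e's inequality for the components of $U-a$ yields
$$\scp{B}{F}_\om=\scp{B}{U-a}_\om\leq\cp|B|_\om|\na U|_\om
\leq\cp|B|_\om\,|e^{-V_k}\rot F|_\rt .$$
Now let $k\to\infty$. The functions $e^{-V_k}\leq1$ equal $1$ in $\om$ and tend to $0$
outside $\overline\om$, and $\p\om$ is a null set. By dominated convergence the last
norm tends to $|\rot F|_\om$.
\end{proof}

The upper bounds now follow from the projection theorem.

\begin{theo}\label{upper}
Every $E\in\Rc(\om)\cap\eps^{-1}\Ds(\om)$ and every
$H\in\Rs(\om)\cap\eps^{-1}\Dc(\om)$ satisfy
\begin{align*}
|E|_{\om,\eps}^2&\leq\epsu^2\cpc^2|\dv\eps E|_\om^2+\epso^2\cp^2|\rot E|_\om^2,\\
|H|_{\om,\eps}^2&\leq\epsu^2\cp^2|\dv\eps H|_\om^2+\epso^2\cp^2|\rot H|_\om^2.
\end{align*}
In particular, $\cmte\leq\max\{\epsu\cpc,\epso\cp\}$ and $\cmne\leq\epsh\cp$.
\end{theo}

\begin{proof}
Let $v\in\M$. Projecting onto $\na\X$ with respect to $\scp{\cdot}{\cdot}_{\om,\eps}$, we
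write $v=\na\varphi+w$ with $\varphi\in\X$ and $\eps w\;\bot\;\na\X$. Then
$\rot w=\rot v$. For the gradient part, \eqref{poincare} and \eqref{eps} give
\begin{equation}\label{gradpart}
|\na\varphi|_{\om,\eps}^2=\scp{\eps v}{\na\varphi}_\om=-\scp{\dv\eps v}{\varphi}_\om
\leq\epsu\,c\,|\dv\eps v|_\om|\na\varphi|_{\om,\eps}.
\end{equation}
For the other part we claim that
\begin{equation}\label{rotpart}
|w|_{\om,\eps}^2=\scp{\eps w}{w}_\om\leq\cp|\eps w|_\om|\rot w|_\om .
\end{equation}
In the normal case $\na\X=\na\Ho(\om)$, and this is Lemma \ref{key} with $B=\eps w$ and
$F=w$. In the tangential case $\dv\eps w=0$, so Lemma \ref{approx}\,(ii) provides
$F_n\in\Rs(\om)$ with $\rot F_n\to\eps w$. By \eqref{complex} we have $w\in\Rc(\om)$, and
Lemma \ref{key} applies to $B=\rot w$. Hence
$$\scp{w}{\rot F_n}_\om=\scp{\rot w}{F_n}_\om\leq\cp|\rot w|_\om|\rot F_n|_\om ,$$
and $n\to\infty$ gives \eqref{rotpart}.

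Since $|\eps w|_\om\leq\epso|w|_{\om,\eps}$, we conclude from \eqref{gradpart} and
\eqref{rotpart} that
\[|v|_{\om,\eps}^2=|\na\varphi|_{\om,\eps}^2+|w|_{\om,\eps}^2
\leq\epsu^2c^2|\dv\eps v|_\om^2+\epso^2\cp^2|\rot v|_\om^2 .\qedhere\]
\end{proof}

For the lower bounds we test \eqref{maxwell} with gradients, as in \cite{P15}, but no
eigenfunctions are needed.

\begin{theo}\label{lower}
The Maxwell constants satisfy $\cpc/\epso\leq\cmte$ and $\cp/\epso\leq\cmne$.
\end{theo}

\begin{proof}
Let $u\in\X$. By \eqref{poincare} and Riesz' representation theorem there is
$v\in\na\X$ with
$$\scp{\eps v}{\na\psi}_\om=\scp{u}{\psi}_\om\qquad\forall\,\psi\in\X .$$
In the normal case $u$ has mean zero, so this holds for all $\psi\in\Ho(\om)$. In both
cases, therefore, $\dv\eps v=-u$ and $\rot v=0$, and $v\in\M$ by \eqref{complex} or
\eqref{weakbc}, respectively. Taking $\psi=u$ and using \eqref{maxwell}, we obtain
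$$|u|_\om^2=\scp{v}{\na u}_{\om,\eps}\leq\epso\,|v|_{\om,\eps}|\na u|_\om
\leq\epso\,\cm|u|_\om|\na u|_\om .$$
As $c$ is the best constant in \eqref{poincare}, it follows that $c\leq\epso\,\cm$.
\end{proof}

Theorems \ref{upper} and \ref{lower}, together with \eqref{scalar}, give the main result.

\begin{theo}\label{main}
For every bounded convex domain $\om\subset\rt$,
$$\frac{\cpc}{\epso}\leq\cmte\leq\epsh\cp,\qquad
\frac{\cpc}{\epso}<\frac{\cp}{\epso}\leq\cmne\leq\epsh\cp
\leq\epsh\,\frac{\diam(\om)}{\pi}.$$
For $\eps=\id$ we may take $\epsu=\epso=1$ and obtain
$$\cpc\leq\cmt\leq\cmn=\cp\leq\diam(\om)/\pi .$$
\end{theo}

\begin{rem}
The upper bounds are exactly those of \cite{P15}. The lower bounds are stated there with
the denominators $\epsu\,\epso^2$ and $\epsh^3$. They follow from ours because
$\epso\leq\epsu\,\epso^2\leq\epsh^3$. The improvement from $\epsh^3$ to $\epsh$ is
already contained in \cite{P19}.
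\end{rem}

\begin{rem}
The proof of Theorem \ref{lower} does not use convexity. On a general bounded Lipschitz
domain, \eqref{maxwell} is required only for fields that are $\eps$-orthogonal to the
Dirichlet or Neumann fields, i.e., to all $h\in\M$ with $\rot h=0$ and $\dv\eps h=0$.
Every $v\in\na\X$ has this property. So the lower bounds hold on all such domains, as
they do in \cite{P15}.
\end{rem}

\end{document}
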